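\documentclass{amsart}

\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\newcommand{\Free}{\mathbf{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hank}{\mathcal{H}}
\newcommand{\Ratio}{\mathcal{R}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Fourier--Schur transference on free groups]
{Khintchine type inequalities and \\ Fourier--Schur transference on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A function on the free group $\Free_r$, $r \ge 2$, defines a Fourier
multiplier on the non-commutative $L_p$ space of the group and a Schur
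multiplier on the Schatten class $S_p$. The completely bounded norm of
the first dominates that of the second, and it was recently discovered
that the converse fails. We determine the size of this failure. For
$2 < p < \infty$, the largest ratio of the two norms among the symbols
supported by the words of length at most $N$ is comparable to
$$N^{\max \{ 1/p, \, 1 - 2/p \}},$$ with constants depending only on
$p$. The known upper bound was exponential in $N$. The known lower
bound $N^{1-2/p}$ turns out to be sharp exactly when $p \ge 3$. The
main tool is a Khintchine type inequality for non-homogeneous
polynomials with matrix coefficients, which has the optimal dependence
on the degree. As an application, we find the critical loss of
derivatives in the passage from Schur to Fourier multipliers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\G$ be a discrete group with left regular representation
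$\lambda$, and let $\tau$ be the canonical trace on its von Neumann
algebra $\mathcal{L}\G$. A bounded function $m: \G \to \mathbb{C}$
gives rise to two linear maps, the Fourier multiplier and the Schur
multiplier
$$T_m \Big( \sum_{g \in \G} x_g \lambda(g) \Big) = \sum_{g \in \G} m(g)
x_g \lambda(g), \qquad S_m \big( X_{s,t} \big)_{s,t \in \G} = \big(
m(st^{-1}) X_{s,t} \big)_{s,t \in \G}.$$
We write $\|T_m\|_{cb,p}$ for the completely bounded norm of $T_m$ on
$L_p(\tau)$ and $\|S_m\|_{cb,p}$ for that of $S_m$ on the Schatten
class $S_p(\ell_2(\G))$. In other words, we allow $x_g$ and $X_{s,t}$
to be matrices of arbitrary size. The two norms are equal for $p=2$,
and also for $p = 1, \infty$ by a theorem of Bo\.zejko and Fendler
\cite{BF}. For the other exponents one has
$$\|S_m\|_{cb,p} \le \|T_m\|_{cb,p},$$
with equality when $\G$ is amenable. This is the Fourier--Schur
transference theorem of Neuwirth and Ricard \cite{NR}, see also
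\cite{CS}.

\vskip3pt

Now let $\G = \Free_r$ be the free group with $2 \le r \le \infty$
generators, let $|g|$ be the word length and let $\mathrm{B}_N$ be the
set of words of length at most $N$. Gonz\'alez-P\'erez, Parcet,
P\'erez Garc\'ia and Wang \cite{GPPW} have shown that the reverse
inequality fails for this group, even up to a constant. The failure is
measured by the \emph{Fourier--Schur ratio} of the balls
$$\Ratio_p(r,N) = \sup \left\{ \frac{\|T_m\|_{cb,p}}{\|S_m\|_{cb,p}} \
\Big| \ \mathrm{supp} \, m \subset \mathrm{B}_N, \ 0 < \|S_m\|_{cb,p} <
\infty \right\}.$$
By duality, this quantity does not change when $p$ is replaced by its
conjugate exponent, so that we may assume $p > 2$. Its growth was
studied by Arhancet \cite{Ar}, in connection with \cite[Problem
4.2]{GPPW}. He proved that $\Ratio_p(r,N)$ is at least of order
$N^{1-2/p}$, and he bounded it from above in terms of a local
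amenability modulus of $\mathrm{B}_N$. That upper bound is exponential
in $N$. When the supremum is restricted to radial symbols, he obtained
the upper bound $N^{\frac32 (1-2/p)}$. In this paper we find the exact
order of $\Ratio_p(r,N)$.

\vskip3pt

\noindent \textbf{Theorem A.} \emph{Given $2 < p < \infty$, let
$$\gamma(p) = \max \Big\{ \frac1p, \, 1 - \frac2p \Big\}.$$ There is a
constant $\mathrm{c}_p$, depending only on $p$, such that for all $2
\le r \le \infty$ and $N \ge 1$
$$\frac{1}{\mathrm{c}_p} \, N^{\gamma(p)} \le \Ratio_p(r,N) \le
\mathrm{c}_p \, N^{\gamma(p)}.$$}

\vskip3pt

Thus the growth is polynomial, and the lower bound in \cite{Ar} is sharp
if and only if $p \ge 3$. The exponent $\gamma(p)$ takes its minimum
value $1/3$ at $p=3$. It tends to $1/2$ as $p$ decreases to $2$,
although the ratio is equal to $1$ for $p=2$.

\vskip3pt

Our approach starts from the Khintchine type inequalities of Parcet and
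Pisier \cite{PP}, which extend to $L_p$ a result of Buchholz \cite{Bu}.
Suppose that $x = \sum_g x_g \otimes \lambda(g)$ has matrix
coefficients and is supported by the words of length $d$. Cutting each
word after its $k$-th letter, the coefficients are arranged in a matrix
$\mathcal{A}_k$ whose rows are indexed by the first $k$ letters and
whose columns are indexed by the remaining ones. It is proved in
\cite{PP} that, for $p \ge 2$,
$$\|x\|_p \simeq \max_{0 \le k \le d} \|\mathcal{A}_k\|_{S_p}$$
with constants depending on $d$. The relevance of this equivalence here
is that $T_m$ acts on each $\mathcal{A}_k$ as a restriction of $S_m$.
Two changes are needed to reach Theorem A. We must know the right
constants, and we cannot afford to separate the homogeneous components
of $x$. We therefore collect the matrices $\mathcal{A}_k$ of all the
components in a single matrix of Hankel type
$$\Hank(x) = \sum_{\substack{s,t \in \Free_r \\ |st^{-1}| = |s| + |t|}}
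x_{st^{-1}} \otimes e_{s,t}.$$
Its block with $|s| = k$ and $|t| = l$ is the matrix $\mathcal{A}_k$ of
the component of degree $k+l$, up to a relabelling of the columns.

\vskip3pt

\noindent \textbf{Theorem B.} \emph{Let $2 \le p < \infty$ and $N \ge
1$. Every finite sum $x = \sum_{|g| \le N} x_g \otimes \lambda(g)$ with
matrix coefficients satisfies
$$\frac{1}{2 (N+1)^{1/p}} \, \|\Hank(x)\|_{S_p} \le \|x\|_p \le
\mathrm{c}_p \, N^{\max \{ 0, \, 1 - 3/p \}} \, \|\Hank(x)\|_{S_p}.$$
Both powers of $N$ are optimal.}

\vskip3pt

For homogeneous sums and even integers $p$, constants polynomial in the
degree were obtained by de la Salle \cite{dlS} through the
combinatorics of non-crossing partitions. Our proof is analytic. It
combines an identity expressing $\tau(y^3)$ as the trace of
$\Hank(y)^3$ with the theorem of Potapov and Sukochev on operator
Lipschitz functions \cite{PS}. The upper estimate then follows from the
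truncation method for Sobolev inequalities, see \cite{BCLS}. The
identity is close in spirit to the index formula for the Fredholm
module of a tree \cite{JV}, \cite[Section IV.5]{Co}. The role of the
exponent $3$ agrees with the idea, attributed to Biane in \cite{GLP},
that the dual of a free group behaves as a three-dimensional object.

In Section \ref{Section-Preliminaries} we gather some facts on
multipliers and martingales. Theorem B is proved in Section
\ref{Section-Khintchine} and Theorem A in Section \ref{Section-Ratio},
where we also give the application to transference with a loss of
derivatives.

\section{Preliminary results}
\label{Section-Preliminaries}

From now on $\G = \Free_r$. A \emph{letter} is a generator or the
inverse of a generator, and a \emph{polynomial} is a finite sum $x =
\sum_g x_g \otimes \lambda(g)$ with $x_g \in M_n$ for some $n$. We
equip $M_n \otimes \mathcal{L}\G$ with the trace $\tau_n = \tr \otimes
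\tau$, where $\tr$ is not normalized, and we denote by $\|x\|_p$ the
norm of $L_p(\tau_n)$. This algebra acts on $\mathbb{C}^n \otimes
\ell_2(\G)$, where the matrix of $x$ is $(x_{st^{-1}})_{s,t}$. Schatten
norms are denoted by $\| \ \|_{S_p}$. We write $A \lesssim B$ when $A
\le \mathrm{c} B$ for a constant which depends only on $p$ and on some
fixed cutoff functions.

If $(\varepsilon_j)$ are independent random signs and $p \ge 2$, any
finite family $(a_j)$ in a non-commutative $L_p$ space satisfies
\begin{equation} \label{Equation-Cotype}
\sum_j \|a_j\|_p^p \le \mathbb{E} \, \Big\| \sum_j \varepsilon_j a_j
\Big\|_p^p.
\end{equation}
This standard inequality follows by interpolation between $p=2$ and
$p=\infty$.

\subsection{Schur multipliers on the tree}

We regard $\G$ as a tree in which $s$ is adjacent to $as$ for every
letter $a$. The distance from $s$ to $t$ is $|st^{-1}|$, and right
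translations are isometries. If $(s|t)$ denotes the length of the
longest common suffix of $s$ and $t$, then
\begin{equation} \label{Equation-Gromov}
|st^{-1}| = |s| + |t| - 2 (s|t).
\end{equation}
We recall three well-known properties of Schur multipliers.
\begin{itemize}
\item[(S1)] A kernel $M(s,t) = \sum_v \zeta_s(v) \eta_t(v)$ defines a
Schur multiplier whose cb norm on each $S_p$ is at most $\sup_s
\|\zeta_s\|_2 \, \sup_t \|\eta_t\|_2$. On $S_2$ the cb norm is $\sup
|M|$.
\item[(S2)] If $M$ is supported by a union of rectangles with pairwise
disjoint sets of rows and pairwise disjoint sets of columns, its cb
norm on $S_p$ is the supremum of the cb norms of its restrictions to
these rectangles.
\item[(S3)] Both $\|T_m\|_{cb,p}$ and $\|S_m\|_{cb,p}$ are at most
$\|S_m\|_{cb,\infty}$. This follows from \cite{BF}, duality and
interpolation.
\end{itemize}
The next lemma is known. Its proof uses the vectors introduced by
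Pytlik and Szwarc \cite{PSz}.

\begin{lemma} \label{Lemma-Cutoff}
Let $\phi \in C^3(\mathbb{R})$ be supported by $[-2,2]$ and let $N \ge
1$. Then $m(g) = \phi(|g|/N)$ satisfies $\|S_m\|_{cb,\infty} \le
\mathrm{c} \, \|\phi\|_{C^3}$, with $\mathrm{c}$ an absolute constant.
\end{lemma}

\dem Fix an end of the tree and let $\pi(s)$ be the neighbor of $s$ in
the direction of this end. For $|z| < 1$, the vectors $\zeta_s =
\sqrt{1-z^2} \sum_{k \ge 0} z^k \delta_{\pi^k(s)}$ satisfy
$$\sum_v \zeta_s(v) \zeta_t(v) = z^{|st^{-1}|} \qquad \mbox{and} \qquad
\|\zeta_s\|_2^2 = \frac{|1-z^2|}{1-|z|^2}.$$
By (S1), when $z = z_\theta = e^{-1/N + i\theta}$ and $|\theta| \le
\pi$, the symbol $z^{|g|}$ has Schur norm at most $\mathrm{c} (1 +
N|\theta|)$. On the other hand
$$m(g) = \frac{1}{2\pi} \int_{-\pi}^{\pi} K(\theta) z_\theta^{|g|} \,
d\theta \qquad \mbox{with} \qquad K(\theta) = \sum_{k \in \mathbb{Z}}
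\phi(k/N) e^{k/N} e^{-ik\theta}.$$
Three summations by parts give $|K(\theta)| \le \mathrm{c} \,
\|\phi\|_{C^3} N (1 + N|\theta|)^{-3}$, and it remains to integrate.
\fin

Let $Lx = \sum_g |g| \, x_g \otimes \lambda(g)$. Choosing $\phi(t) = t$
on $[0,1]$, we obtain from (S3) the Bernstein inequality
\begin{equation} \label{Equation-Bernstein}
\|Lx\|_p \lesssim N \|x\|_p \qquad \mbox{for polynomials supported by }
\mathrm{B}_N.
\end{equation}

\subsection{Martingales along the tree}

Given $j \ge 0$, let $\Pi_j$ be the following partition of $\G$. Two
words of length at least $j$ are in the same class when they have the
same suffix of length $j$, and each shorter word forms a class by
itself. If $P_C$ is the orthogonal projection onto $\mathbb{C}^n
\otimes \ell_2(C)$, we set
$$\Exp_j(X) = \sum_{C \in \Pi_j} P_C X P_C \qquad \mbox{and} \qquad
\Delta_j = \Exp_j - \Exp_{j+1}.$$
The map $\Delta_j$ keeps the entries $(s,t)$ with $s \neq t$ and $(s|t)
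= j$, and deletes the others. We only apply these maps to matrices with
finitely many non-zero entries. They then form a finite decreasing
filtration of trace preserving conditional expectations on a matrix
algebra, which starts with the identity and ends with the diagonal.

Let $2 \le p < \infty$ and $1 \le q \le 2$. Interpolation from the
exponents $1$, $2$ and $\infty$ gives
\begin{equation} \label{Equation-Type}
\Big( \sum_j \|\Delta_j X\|_{S_p}^p \Big)^{\frac1p} \le 2 \|X\|_{S_p},
\qquad \Big\| \sum_j \Delta_j Y_j \Big\|_{S_q} \le 2 \Big( \sum_j
\|Y_j\|_{S_q}^q \Big)^{\frac1q}.
\end{equation}
We also need the Burkholder--Gundy inequalities of Pisier and Xu
\cite{PX}. If $d_j$ belongs to the range of $\Delta_j$ for each $j$,
then
\begin{equation} \label{Equation-BG}
\Big\| \sum_j d_j \Big\|_{S_p}^2 \simeq \max \left\{ \Big\| \sum_j
d_j^* d_j \Big\|_{S_{p/2}}, \Big\| \sum_j d_j d_j^* \Big\|_{S_{p/2}}
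\right\},
\end{equation}
with constants depending only on $p$. In particular, the maps $\sum_j
\pm \Delta_j$ are completely bounded on $S_p$, uniformly in the choice
of signs.

\section{Khintchine type inequalities on balls}
\label{Section-Khintchine}

In this section we prove Theorem B. We begin with the lower estimate
and with two properties of the map $\Hank$. The upper estimate is
obtained first for $p \le 3$, where the degree plays no role, and then
in general.

\subsection{The Hankel matrix}

For a letter $a$, let $P_a$ be the projection onto the words which end
with $a$, and let $P_e$ be the projection onto the empty word. By
(\ref{Equation-Gromov}), the equality $|st^{-1}| = |s| + |t|$ fails
precisely when $s$ and $t$ end with the same letter. Hence
$$\Hank(y) = y - \sum_a P_a y P_a,$$
and we take this as the definition of $\Hank(y)$ for any $y \in M_n
\otimes \mathcal{L}\G$. We have $\Hank(y^*) = \Hank(y)^*$. Since a word
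$g$ can be cut at $|g|+1$ places, we also have
\begin{equation} \label{Equation-Endpoints}
\|\Hank(y)\|_{S_\infty} \le 2 \|y\|_\infty \qquad \mbox{and} \qquad
\|\Hank(y)\|_{S_2}^2 = \sum_g (|g|+1) \|y_g\|_{S_2}^2.
\end{equation}
Let $\Hank_N(y)$ be the compression of $\Hank(y)$ to $\mathbb{C}^n
\otimes \ell_2(\mathrm{B}_N)$. It coincides with $\Hank(y)$ when $y$ is
supported by $\mathrm{B}_N$. Thus the next lemma contains the lower
estimate of Theorem B.

\begin{lemma} \label{Lemma-Lower}
If $2 \le p \le \infty$, every polynomial $x$ satisfies
$$\|\Hank_N(x)\|_{S_p} \le 2 (N+1)^{1/p} \|x\|_p.$$
\end{lemma}

\dem The map $\Hank_N$ has norm at most $2$ from $L_\infty(\tau_n)$ to
$S_\infty$. Each coefficient $x_g$ appears in $\Hank_N(x)$ at most once
for each value of $|s| \in \{0, \ldots, N\}$, so its norm from
$L_2(\tau_n)$ to $S_2$ is at most $(N+1)^{1/2}$. The lemma follows by
complex interpolation. \fin

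A polynomial $x$ involves finitely many generators, and neither
$\|x\|_p$ nor $\|\Hank(x)\|_{S_p}$ changes if we discard the others.
For the rest of this section we may therefore assume that $r$ is
finite.

\begin{lemma} \label{Lemma-Cubic}
Let $y \in M_n \otimes \mathcal{L}\G$ be such that $\Hank(y) \in S_2$.
Then
$$\tau_n(y^3) = \mathrm{Tr} \big( \Hank(y)^3 \big).$$
In particular, $\|y\|_3 \le \|\Hank(y)\|_{S_3}$ if $y$ is also
positive.
\end{lemma}

\dem Suppose first that $y$ is a polynomial. The equality $|st^{-1}| =
|s|+|t|$ says that $e$ lies on the geodesic from $s$ to $t$. Therefore
$$\mathrm{Tr} \big( \Hank(y)^3 \big) = \sum_{s,t,u} \tr \big(
y_{st^{-1}} \, y_{tu^{-1}} \, y_{us^{-1}} \big),$$
where the sum runs over the triples of vertices whose median is $e$.
Given $g_1, g_2, g_3$ with $g_1g_2g_3 = e$, the solutions of
$$(st^{-1}, tu^{-1}, us^{-1}) = (g_1,g_2,g_3)$$
form a single orbit under right translations, and exactly one of them
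has median $e$. The sum is thus equal to $\sum_{g_1g_2g_3=e}
\tr(y_{g_1} y_{g_2} y_{g_3}) = \tau_n(y^3)$.

In general, take $\phi$ as in Lemma \ref{Lemma-Cutoff} with $\phi(0) =
1$, and let $y_R$ be the polynomial with coefficients $\phi(|g|/R)
y_g$. The operators $y_R$ are uniformly bounded and converge to $y$ in
$L_2(\tau_n)$ as $R \to \infty$, hence also in $L_3(\tau_n)$. By
(\ref{Equation-Endpoints}) and dominated convergence, $\Hank(y_R)$
converges to $\Hank(y)$ in $S_2$, hence also in $S_3$. We can now pass
to the limit. \fin

The theorem of Potapov and Sukochev \cite{PS} states the following. If
$1 < p < \infty$, $f: \mathbb{R} \to \mathbb{R}$ is Lipschitz and $A,
B$ are self-adjoint operators with $A - B \in S_p$, then
\begin{equation} \label{Equation-PS}
\|f(A) - f(B)\|_{S_p} \le \mathrm{c}_p \, \|f\|_{\mathrm{Lip}} \,
\|A-B\|_{S_p}.
\end{equation}
To apply it, we write $\Hank$ as an average of such differences. The
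symmetries which appear below are those underlying the free Hilbert
transforms of Mei and Ricard \cite{MR}.

\begin{lemma} \label{Lemma-Lipschitz}
Let $x$ be a self-adjoint polynomial and let $f: \mathbb{R} \to
\mathbb{R}$ be a Lipschitz function with $f(0) = 0$. Then, for $2 \le p
< \infty$,
$$\big\| \Hank(f(x)) \big\|_{S_p} \lesssim \|f\|_{\mathrm{Lip}} \,
\|\Hank(x)\|_{S_p}.$$
\end{lemma}

\dem We may assume that $\|f\|_{\mathrm{Lip}} = 1$. Consider the
self-adjoint unitary $W = \varepsilon_e P_e + \sum_a \varepsilon_a
P_a$, where the signs are random and independent. For any $y \in M_n
\otimes \mathcal{L}\G$ we have
\begin{equation} \label{Equation-Average}
\Hank(y) = \mathbb{E} \big( y - WyW \big) + P_e y P_e.
\end{equation}
Since $W$ commutes with $\sum_a P_a x P_a$, we get $x - WxW = \Hank(x)
- W \Hank(x) W$. Moreover $W f(x) W = f(WxW)$, so that
(\ref{Equation-PS}) gives
$$\big\| f(x) - W f(x) W \big\|_{S_p} \le 2 \mathrm{c}_p \,
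\|\Hank(x)\|_{S_p}.$$
For the last term in (\ref{Equation-Average}), we use that $f(x)^2 \le
x^2$ and $x P_e = \Hank(x) P_e$ to obtain
$$\|P_e f(x) P_e\|_{S_p} \le \|f(x) P_e\|_{S_p} \le \|x P_e\|_{S_p} \le
\|\Hank(x)\|_{S_p}.$$
The two estimates together prove the lemma. \fin

\subsection{The case $2 \le p \le 3$}

Replacing $x$ by $e_{12} \otimes x + e_{21} \otimes x^*$, it is enough
to prove the upper estimate of Theorem B when $x$ is self-adjoint. Fix
a smooth function $f: \mathbb{R} \to [0,1]$ which equals $1$ for $1 \le
|t| \le 2$ and vanishes unless $1/2 < |t| < 4$. For $j \in \mathbb{Z}$,
let
$$f_j(t) = 2^j f(2^{-j} t) \qquad \mbox{and} \qquad h_j = \Hank \big(
f_j(x) \big).$$
The next two inequalities hold for all $2 \le p < \infty$. First, $h_j
\in S_2$ by Lemma \ref{Lemma-Lipschitz}, and $|t|^p \le 2^p \sum_j
2^{j(p-3)} f_j(t)^3$ for every real $t$. Hence Lemma \ref{Lemma-Cubic}
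gives
\begin{equation} \label{Equation-Levels}
\|x\|_p^p \le 2^p \sum_j 2^{j(p-3)} \|h_j\|_{S_3}^3.
\end{equation}
Second, any $t$ lies in the support of at most four of the functions
$f_j$. Each finite sum $\sum_j \varepsilon_j f_j$ has therefore
Lipschitz constant at most $4 \|f'\|_\infty$. By
(\ref{Equation-Cotype}) and Lemma \ref{Lemma-Lipschitz}, we deduce that
\begin{equation} \label{Equation-Sum-p}
\sum_j \|h_j\|_{S_p}^p \lesssim \|\Hank(x)\|_{S_p}^p.
\end{equation}

Now assume that $p \le 3$. According to (\ref{Equation-Endpoints}) we
have $\|h_j\|_{S_\infty} \le 2^{j+1}$, whence
$$2^{j(p-3)} \|h_j\|_{S_3}^3 \le 2^{3-p} \|h_j\|_{S_p}^p.$$
Combining this with (\ref{Equation-Levels}) and (\ref{Equation-Sum-p}),
we find that $\|x\|_p \lesssim \|\Hank(x)\|_{S_p}$, as claimed.

\subsection{The general case}

When $p > 3$, the $S_3$ norm has to be interpolated between $S_2$ and
$S_p$. The degree enters through the $S_2$ estimate, which is an
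inequality of Stroock--Varopoulos type.

\begin{lemma} \label{Lemma-Energy}
Let $x$ be a self-adjoint polynomial supported by $\mathrm{B}_N$. Then,
for $2 < p < \infty$,
$$\sum_j 2^{j(p-2)} \|h_j\|_{S_2}^2 \lesssim N \|x\|_p^p.$$
\end{lemma}

\dem Consider the curve $\Gamma(t) = (2^{j(p/2-1)} f_j(t))_j$ in
$\ell_2(\mathbb{Z})$. It satisfies $\|\Gamma(t)\|^2 \lesssim |t|^p$ and
$\|\Gamma'(t)\|^2 \lesssim |t|^{p-2}$. Letting $\psi(t) = t|t|^{p-2}$,
the Cauchy--Schwarz inequality gives
\begin{equation} \label{Equation-Curve}
\|\Gamma(t) - \Gamma(t')\|^2 \lesssim (t-t') \big( \psi(t) - \psi(t')
\big).
\end{equation}
For $\delta > 0$, the Fourier multiplier $\mathcal{P}_\delta$ with
symbol $e^{-\delta |g|}$ is unital, completely positive \cite{H} and
symmetric with respect to the trace. Consequently there is a positive
symmetric measure $\mu_\delta$ on the square of the spectrum of $x$
such that
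$$\tau_n \big( F_1(x) \, \mathcal{P}_\delta F_2(x) \big) = \int F_1(t)
F_2(t') \, d\mu_\delta(t,t')$$
for all real continuous functions $F_1, F_2$. Both marginals of
$\mu_\delta$ are the distribution of $x$, so that
$$\tau_n \big( F_1(x) (\mathrm{id} - \mathcal{P}_\delta) F_2(x) \big) =
\frac12 \int \big( F_1(t) - F_1(t') \big) \big( F_2(t) - F_2(t') \big)
\, d\mu_\delta.$$
Let $y_{j,g}$ be the Fourier coefficients of $f_j(x)$. Integrating
(\ref{Equation-Curve}), we obtain
$$\sum_j 2^{j(p-2)} \sum_g \frac{1 - e^{-\delta|g|}}{\delta} \,
\|y_{j,g}\|_{S_2}^2 \lesssim \tau_n \Big( \psi(x) \, \frac{x -
\mathcal{P}_\delta x}{\delta} \Big).$$
We let $\delta \to 0$ and use Fatou's lemma, H\"older's inequality and
(\ref{Equation-Bernstein}). This yields
$$\sum_j 2^{j(p-2)} \sum_g |g| \, \|y_{j,g}\|_{S_2}^2 \lesssim
\|x\|_p^{p-1} \|Lx\|_p \lesssim N \|x\|_p^p.$$
The same sum without the factor $|g|$ equals $\sum_j 2^{j(p-2)}
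\|f_j(x)\|_2^2$, which is $\lesssim \|x\|_p^p$ because $\|\Gamma(t)\|^2
\lesssim |t|^p$. We conclude by (\ref{Equation-Endpoints}). \fin

Let $p > 3$ and $\theta = 1/(p-2)$. Since $3 = 2(1-\theta) + p\theta$
and $p - 3 = (p-2)(1-\theta)$, H\"older's inequality gives
$$2^{j(p-3)} \|h_j\|_{S_3}^3 \le \Big( 2^{j(p-2)} \|h_j\|_{S_2}^2
\Big)^{1-\theta} \Big( \|h_j\|_{S_p}^p \Big)^{\theta}.$$
We sum over $j$ and apply H\"older's inequality once more. By
(\ref{Equation-Levels}), (\ref{Equation-Sum-p}) and Lemma
\ref{Lemma-Energy},
$$\|x\|_p^p \lesssim \big( N \|x\|_p^p \big)^{1-\theta} \,
\|\Hank(x)\|_{S_p}^{p\theta}.$$
As $\|x\|_p$ is finite and $(1-\theta)/(p\theta) = 1 - 3/p$, this is the
upper estimate of Theorem B. The optimality of the exponents is checked
in Remark \ref{Remark-Optimal}.

\begin{remark}
\textnormal{If $x$ is supported by the words of length $d \ge 1$, the
blocks $\mathcal{A}_0, \ldots, \mathcal{A}_d$ of $\Hank(x)$ have
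disjoint rows and disjoint columns. Theorem B then gives the upper
estimate of \cite[Section 2.3]{PP} in the form
$$\|x\|_p \le \mathrm{c}_p \, d^{\max \{ 0, \, 1-3/p \}} \Big(
\sum_{k=0}^d \|\mathcal{A}_k\|_{S_p}^p \Big)^{1/p}.$$}
\end{remark}

\section{The Fourier--Schur ratio of free balls}
\label{Section-Ratio}

We now prove Theorem A. The upper estimate is a direct consequence of
Theorem B. The lower estimate requires two examples, one for each term
in the definition of $\gamma(p)$. It suffices to construct them on
$\Free_2$. Indeed, extending a symbol by zero from $\Free_2$ to
$\Free_r$ changes neither its Fourier norm, because of the conditional
expectation onto $\mathcal{L}\Free_2$, nor its Schur norm, by (S2). We
may also assume that $N$ is large in terms of $p$, since the symbol
$\delta_e$ shows that $\Ratio_p(r,N) \ge 1$.

\subsection{The upper estimate}

Let $m$ be supported by $\mathrm{B}_N$ and let $x$ be any polynomial.
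If $|st^{-1}| = |s| + |t|$ and $m(st^{-1}) \neq 0$, then $s$ and $t$
belong to $\mathrm{B}_N$. This shows that
$$\Hank(T_m x) = S_m \big( \Hank_N(x) \big).$$
We apply Theorem B to $T_m x$ and Lemma \ref{Lemma-Lower} to $x$. The
result is
\begin{eqnarray*}
\|T_m x\|_p & \lesssim & N^{\max \{0, \, 1-3/p\}} \, \|S_m\|_{cb,p} \,
\|\Hank_N(x)\|_{S_p} \\ & \lesssim & N^{\max \{0, \, 1-3/p\} + 1/p} \,
\|S_m\|_{cb,p} \, \|x\|_p.
\end{eqnarray*}
The last exponent is $\gamma(p)$ and the polynomials are dense, so
$\Ratio_p(r,N) \lesssim N^{\gamma(p)}$.

\subsection{A radial example}

The following lower bound is due to Arhancet \cite{Ar}, after the work
in \cite{GPPW}. We give a short proof to keep the paper self-contained.

\begin{proposition} \label{Proposition-Radial}
If $2 < p < \infty$, then $\Ratio_p(2,N) \gtrsim N^{1-2/p}$.
\end{proposition}

\dem Let $\phi$ be a smooth function supported by $[-1,1]$ and equal to
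$1$ on $[0,1/2]$, and let $m(g) = i^{|g|} \phi(|g|/N)$. By
(\ref{Equation-Gromov}),
$$i^{|st^{-1}|} = i^{|s|} \, (-1)^{(s|t)} \, i^{|t|}.$$
Off the diagonal, this is the symbol of $\sum_j (-1)^j \Delta_j$
followed by left and right multiplications by a diagonal unitary. On
the diagonal it equals $1$. Hence $\|S_m\|_{cb,p} \lesssim 1$, by
(\ref{Equation-BG}) and Lemma \ref{Lemma-Cutoff}.

We test $T_m$ on the radial algebra, for which we refer to \cite{FP}.
Let $\chi_k = \sum_{|g|=k} \lambda(g)$ and write $\chi_1 = 2\sqrt{3}
\cos \theta$ with $0 \le \theta \le \pi$. The distribution of $\theta$
has a density comparable to $\sin^2 \theta$, and for $k \ge 1$
$$3^{-k/2} \chi_k = \frac{\sin (k+1)\theta - \frac13 \sin
(k-1)\theta}{\sin \theta}.$$
Fix a non-zero smooth function $\rho \ge 0$ supported by $[1/4,1/2]$,
and let
$$x = \sum_k (-i)^k \rho(k/N) \, 3^{-k/2} \chi_k =
\frac{F(\theta)}{\sin \theta}.$$
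We have $F(0) = F(\pi) = 0$, and summation by parts gives
$$|F(\theta)| + N^{-1} |F'(\theta)| \lesssim N \big( 1 + N |\theta -
\pi/2| \big)^{-2} \qquad \mbox{for} \ 0 \le \theta \le \pi.$$
Thus $|x| \lesssim 1$ for $|\theta - \pi/2| \ge \pi/4$, and $\|x\|_p
\lesssim N^{1-1/p}$. On the other hand, $T_m x = \sum_k \rho(k/N)
3^{-k/2} \chi_k$. When $0 < \theta \le 1/N$ and $1 \le k \le N/2$, we
have $3^{-k/2} \chi_k \gtrsim k$. It follows that $T_m x \gtrsim N^2$
on a set of measure $\gtrsim N^{-3}$, and so $\|T_m x\|_p \gtrsim
N^{2-3/p}$. Dividing the two estimates, we get $\|T_m\|_{cb,p} \gtrsim
N^{1-2/p}$. \fin

\subsection{An example on positive words}

Since $\gamma(p) = 1 - 2/p$ for $p \ge 3$, the proof of Theorem A will
be finished by the next result.

\begin{proposition} \label{Proposition-Positive}
If $2 < p \le 4$, then $\Ratio_p(2,N) \gtrsim N^{1/p}$.
\end{proposition}

The symbol will be a sum of about $N$ pieces, one for each place at
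which a word can be cut. A single unitary is extremal for all the
corresponding Fourier multipliers, so that their norms add up in
$\ell_p$. As a Schur multiplier, the sum will be no larger than one of
its pieces.

Let $\kappa = 2^{1/2 - 1/p} > 1$ and let $\ell$ be the least integer
such that $\kappa^{2\ell} \ge N^3$. For $N$ large we have $4\ell \le
N$. Let $a_0, a_1$ be the generators of $\Free_2$. To a binary string
$w = (w_1, \ldots, w_k)$ we associate the positive word $g_w = a_{w_1}
\cdots a_{w_k}$ and the integer
$$Q(w) = \sum_{\nu=1}^{k - \ell} w_\nu w_{\nu + \ell}.$$
If $w$ has length $N$ and $\ell \le i \le N - \ell$, we denote by
$$Q_i(w) = \sum_{i - \ell < \nu \le i} w_\nu w_{\nu+\ell}$$
the sum of the $\ell$ terms of $Q(w)$ which cross the cut between $w_i$
and $w_{i+1}$. Let $m_i(g_w) = (-1)^{Q_i(w)}$ for $w \in \{0,1\}^N$,
and let $m_i$ vanish on all other words. We shall work with the symbols
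\begin{equation} \label{Equation-Symbol}
m = \sum_{i=\ell}^{N-\ell} \varepsilon_i m_i, \qquad \varepsilon_i =
\pm 1.
\end{equation}
Proposition \ref{Proposition-Positive} follows from the two lemmas
below. The scalar part of the unitary $U$ in the first of them is the
Walsh model of the quantum baker's map, see \cite{NZ}.

\begin{lemma} \label{Lemma-Fourier}
For some choice of signs, $\|T_m\|_{cb,p} \ge (N/2)^{1/p}
\kappa^{\ell}$.
\end{lemma}

\dem We use matrices indexed by $\{0,1\}^\ell$. For a string $w$ of
length at least $\ell$, let $w'$ and $w''$ be its first and its last
$\ell$ digits. Set
$$U = \frac{1}{\sqrt2} \sum_{b \in \{0,1\}^{\ell+1}} (-1)^{b_1
b_{\ell+1}} \, e_{b',b''} \otimes \lambda(a_{b_1}), \qquad D = \sum_{c
\in \{0,1\}^\ell} e_{c,c} \otimes \lambda(g_c).$$
Clearly $D$ is unitary. So is $U$, which is the product of a diagonal
unitary and a scalar matrix made of unitary $2 \times 2$ blocks, one
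for each value of $(b_2, \ldots, b_\ell)$. Therefore
$$x = U^{N-\ell} D = 2^{-(N-\ell)/2} \sum_{w \in \{0,1\}^N} (-1)^{Q(w)}
\, e_{w',w''} \otimes \lambda(g_w)$$
is unitary. In particular $\|x\|_p = 2^{\ell/p}$ and $\|x\|_2 =
2^{\ell/2}$.

If $w$ is the concatenation of $\alpha \in \{0,1\}^i$ and $\beta \in
\{0,1\}^{N-i}$, then $Q(w) - Q_i(w) = Q(\alpha) + Q(\beta)$, $w' =
\alpha'$ and $w'' = \beta''$. Hence, for any fixed $o \in
\{0,1\}^\ell$, the operator $T_{m_i} x$ is a scalar multiple of
$$\Big( \sum_{\alpha} (-1)^{Q(\alpha)} e_{\alpha',o} \otimes
\lambda(g_\alpha) \Big) \Big( \sum_{\beta} (-1)^{Q(\beta)}
e_{o,\beta''} \otimes \lambda(g_\beta) \Big).$$
It factors through the projection $e_{o,o} \otimes 1$, so its support
has trace at most $1$. By H\"older's inequality,
$$\|T_{m_i} x\|_p \ge \|T_{m_i} x\|_2 = \|x\|_2 = \kappa^\ell
\|x\|_p.$$
There are at least $N/2$ values of $i$, and (\ref{Equation-Cotype})
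provides the signs. \fin

\begin{lemma} \label{Lemma-Schur}
For every choice of signs, $\|S_m\|_{cb,p} \lesssim \kappa^\ell$.
\end{lemma}

\dem Let $X$ have finitely many non-zero entries and let $d_j =
S_m(\Delta_j X)$. Then $d_j$ belongs to the range of $\Delta_j$, and
$S_m X = \sum_j d_j$ because $m(e) = 0$. We have to estimate the two
square functions in (\ref{Equation-BG}). As in the Burkholder
inequality of Junge and Xu \cite{JX}, we do it by conditioning, but
here we condition $\ell$ times. Each step gains a fixed factor, as the
following claim shows.

\begin{claim} \label{Claim}
For $j \ge 0$ and $0 \le h \le \ell$ we have
$$\big\| \Exp_{j+h} (d_j^* d_j) \big\|_{S_{p/2}} \le b_h^2 \,
\|\Delta_j X\|_{S_p}^2,$$
where $b_\ell = N$ and $b_h \lesssim N + (h+1) \kappa^{\ell - h}$. The
same holds for $d_j d_j^*$.
\end{claim}

Let us assume the claim for the moment. Since $d_j^* d_j$ belongs to
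the range of $\Exp_j$, we can write
$$\sum_j d_j^* d_j = \sum_{h=0}^{\ell-1} \sum_j \Delta_{j+h} \big(
\Exp_{j+h} (d_j^* d_j) \big) + \sum_j \Exp_{j+\ell} (d_j^* d_j).$$
For each $h$, we apply to the inner sum the second inequality in
(\ref{Equation-Type}) with $q = p/2$. As for the last sum, $m$ is
supported by $\mathrm{B}_N$, so the non-zero columns of $d_j$ are
indexed by words whose length lies in $[j, j+N]$. The operators
$\Exp_{j+\ell}(d_j^* d_j)$ have thus orthogonal supports when $j$ runs
over a residue class modulo $N+1$. Using the claim and the first
inequality in (\ref{Equation-Type}), we obtain
\begin{eqnarray*}
\Big\| \sum_j d_j^* d_j \Big\|_{S_{p/2}} & \le & \Big( 2
\sum_{h=0}^{\ell-1} b_h^2 + (N+1) b_\ell^2 \Big) \Big( \sum_j
\|\Delta_j X\|_{S_p}^p \Big)^{2/p} \\ & \lesssim & \big( \kappa^{2\ell}
+ N^3 \big) \|X\|_{S_p}^2 \ \le \ 2 \kappa^{2\ell} \|X\|_{S_p}^2.
\end{eqnarray*}
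The row square function is treated in the same way, and the lemma
follows from (\ref{Equation-BG}).

\vskip3pt

It remains to prove Claim \ref{Claim}. Put $Y = \Delta_j X$. We have
$$\big\| \Exp_{j+h}(d_j^* d_j) \big\|_{S_{p/2}}^{p/2} = \sum_{C \in
\Pi_{j+h}} \|S_m(Y P_C)\|_{S_p}^p,$$
while $\sum_C \|Y P_C\|_{S_p}^p = \|\Exp_{j+h}(Y^*Y)\|_{S_{p/2}}^{p/2}
\le \|Y\|_{S_p}^p$. So it suffices to show, for each class $C$ with $Y
P_C \neq 0$, that
\begin{equation} \label{Equation-Class}
\|S_m(Y P_C)\|_{S_p} \le b_h \|Y P_C\|_{S_p}.
\end{equation}
All the words in $C$ have the same suffix $z$ of length $j$. The
non-zero entries of $Y P_C$ have indices $(uz, vz)$, where $uz$, $vz$
and $uv^{-1}$ are reduced as written. On these entries the symbol of
$S_m$ agrees with the kernel which takes the value $m(uv^{-1})$ when
$u$ and $v^{-1}$ are positive words with $|u| + |v| = N$, and the value
$0$ otherwise. This kernel is supported by the rectangles
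$$\big\{ u \ \mbox{positive}, \ |u| = k \big\} \times \big\{ v^{-1} \
\mbox{positive}, \ |v| = N-k, \ vz \in C \big\}, \qquad 0 \le k \le
N.$$
By (S2) we may fix $k$.

Write $uv^{-1} = g_w$. The digits $w_1, \ldots, w_k$ depend only on the
row, and the remaining digits only on the column. Moreover, the digits
$w_\nu$ with $k < \nu \le k+h$ are determined by $C$, so they are
constant on the rectangle. Now $m_i(g_w)$ is the product of the factors
$(-1)^{w_\nu w_{\nu+\ell}}$ with $i - \ell < \nu \le i$. Such a factor
is a unimodular function of the row alone or of the column alone,
unless $\nu \le k$ and $\nu + \ell > k + h$. The number of exceptional
factors is the number of integers in
$$(i - \ell, \, i] \cap (k - \ell + h, \, k],$$
which is at most $(\ell - \max \{ h, |i-k| \})_+$. Each of them has the
form
$$(-1)^{w_\nu w_{\nu+\ell}} = \sum_{c=0}^1 \mathbf{1}_{\{ w_\nu = c \}}
\, (-1)^{c \, w_{\nu+\ell}}.$$
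By (S1), its cb norm is at most $\sqrt2$ on $S_\infty$ and $1$ on
$S_2$, hence at most $\kappa$ on $S_p$. Summing over $i$, we see that
(\ref{Equation-Class}) holds with the constant
$$\max_k \sum_{i=\ell}^{N-\ell} \kappa^{(\ell - \max \{ h, |i-k|
\})_+} \le N + \Big( 2h + 1 + \frac{2}{\kappa - 1} \Big)
\kappa^{\ell-h}.$$
For $h = \ell$ all the exponents on the left vanish, and the sum is at
most $N$.

In the case of $d_j d_j^*$, the class $C$ restricts the rows and fixes
the digits $w_\nu$ with $k - h < \nu \le k$. The exceptional factors
are then indexed by $(i-\ell, i] \cap (k-\ell, k-h]$, and their number
obeys the same bound. This proves Claim \ref{Claim} and Lemma
\ref{Lemma-Schur}, and with them Theorem A. \fin

\begin{remark} \label{Remark-Optimal}
\textnormal{We can now check that the exponents in Theorem B are
optimal. If $|g| = N$, then $\Hank(\lambda(g))$ is a partial isometry
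of rank $N+1$, which takes care of the lower estimate. For the upper
estimate, $x = 1$ rules out a negative exponent. When $p > 3$, an
exponent smaller than $1 - 3/p$ would give $\Ratio_p(2,N) =
o(N^{1-2/p})$, against Proposition \ref{Proposition-Radial}.}
\end{remark}

\subsection{Transference with a loss of derivatives}

The length plays on $\Free_r$ the role of a first order derivative.
Theorem A has the following consequence for symbols of unbounded
support.

\begin{corollary} \label{Corollary-Loss}
Let $2 < p < \infty$ and $\sigma > 0$. Given $m: \Free_r \to
\mathbb{C}$, define $m^\sigma(g) = (1+|g|)^\sigma m(g)$. If $\sigma >
\gamma(p)$, then
$$\|T_m\|_{cb,p} \le \mathrm{c}_{p,\sigma} \,
\|S_{m^\sigma}\|_{cb,p}.$$
If $\sigma < \gamma(p)$, there exists $m$ such that $S_{m^\sigma}$ is
completely bounded on $S_p$ while $T_m$ is not completely bounded on
$L_p(\tau)$.
\end{corollary}

\dem In this proof the constants may depend on $\sigma$. Let $\phi_0$
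be a smooth function supported by $[-2,2]$ and equal to $1$ on
$[-1,1]$. For $j \ge 1$, let $\phi_j(t) = \phi_0(2^{-j}t) -
\phi_0(2^{1-j}t)$. By Lemma \ref{Lemma-Cutoff}, the symbols
$$\omega_j^{\pm}(g) = (1+|g|)^{\pm \sigma} \phi_j(|g|) \qquad
\mbox{satisfy} \qquad \big\| S_{\omega_j^\pm} \big\|_{cb,\infty}
\lesssim 2^{\pm j\sigma}.$$
We have $m = \sum_{j \ge 0} m^\sigma \omega_j^-$, and the $j$-th term
is supported by $\mathrm{B}_{2^{j+1}}$. Theorem A gives
$$\|T_m\|_{cb,p} \lesssim \sum_{j \ge 0} 2^{j(\gamma(p) - \sigma)} \,
\|S_{m^\sigma}\|_{cb,p},$$
which proves the first assertion.

Suppose next that $T_m$ is completely bounded whenever $S_{m^\sigma}$
is. By the closed graph theorem, $\|T_m\|_{cb,p} \le \mathrm{c} \,
\|S_{m^\sigma}\|_{cb,p}$ for some constant $\mathrm{c}$. If $m$ is
supported by $\mathrm{B}_{2^J}$, then $m^\sigma = m \sum_{j \le J}
\omega_j^+$, and so $\|S_{m^\sigma}\|_{cb,p} \lesssim 2^{J\sigma}
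\|S_m\|_{cb,p}$. Therefore $\Ratio_p(r,2^J) = O(2^{J\sigma})$, and
Theorem A forces $\sigma \ge \gamma(p)$. \fin

\begin{remark}
\textnormal{The symbol in Proposition \ref{Proposition-Radial} is
radial, and the same formula and the same proof work on $\Free_r$ for
every $r$. For $p \ge 3$ the ratio restricted to radial symbols has
thus the exact order $N^{1-2/p}$, which closes the gap left in
\cite{Ar} in this range. For $2 < p < 3$ we have not determined the
radial ratio. However, when $2 < p < 8/3$ we have $\frac32 (1 - 2/p) <
1/p$, so Theorem A and the radial upper bound of \cite{Ar} show that
radial symbols are not extremal.}
\end{remark}

\begin{remark}
\textnormal{Let $\Lambda$ be a finitely generated group containing
$\Free_2$. The ball of radius $N$ in $\Free_2$ is contained in a ball
of radius $\mathrm{c}N$ in $\Lambda$. Extending our two examples by
zero, we see that the Fourier--Schur ratio of the balls of $\Lambda$
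grows at least like $N^{\gamma(p)}$. Our proof of the upper estimate
relies on the tree, through Lemmas \ref{Lemma-Cubic} and
\ref{Lemma-Lipschitz}. We do not know whether the same upper estimate
holds for every hyperbolic group.}
\end{remark}

\

\noindent \textsc{Key words and phrases}: Fourier multiplier, Schur
multiplier, transference, Khintchine type inequality, free group.

\vskip5pt

\noindent \textsc{2020 Mathematics Subject Classification}: 43A22,
46L07, 46L52, 47B10

\end{document}
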